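\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs,enumerate}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\OO}{\mathcal O}
\newcommand{\cS}{\mathscr S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\newcommand{\cN}{\mathcal N}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\one}{\mathbf 1}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\GL}{\mathrm{GL}}
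\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\allowdisplaybreaks[2]
\title[Poles of the twisted Shintani zeta function]{The Poles of the Cusp Form Twisted Shintani Zeta Function over Number Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We find the exact denominator of the adelic Shintani zeta functions of
binary cubic forms twisted by cusp forms with central character
$\omega$, over any number field. Every pole is a zero of the partial
Hecke $L$-function $L^\Sigma(4s,\omega^{-2})$, and every zero occurs as
a pole, with its full multiplicity, for infinitely many cuspidal
representations. This determines the largest common half-plane of
holomorphy. It is $\Re s>1/8$ if and only if $L(s,\omega^{-2})$
satisfies the Riemann hypothesis. For each individual representation we
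determine the poles in $\Re s>0$, and we give unconditionally a twist
with $\gg T\log T$ poles up to height $T$.
\end{abstract}
\maketitle

\section{Conventions and the main theorems}\label{sec:statement}

\subsection{Binary cubic forms}
Fix a number field $k$ of degree $n$, with adele ring $\A$. The group
$G=\GL_2$ acts on the space $V$ of forms
$F_x=x_1u_1^3+x_2u_1^2u_2+x_3u_1u_2^2+x_4u_2^3$ by
\[
 F_{gx}(u_1,u_2)=\det(g)^{-1}F_x\bigl((u_1,u_2)g\bigr).
\]
The forms of discriminant zero make up a hypersurface $S$, whose
complement is $V'$. For $z>0$ we write $\underline z$ for the idele equal
to $z^{1/n}$ at the infinite places and to $1$ elsewhere. A unitary Hecke
character is \emph{normalized} if it is trivial on these ideles. We fix a
normalized character $\omega$. A general unitary central character only
translates the variable $s$ vertically \cite[Lemma~1.1]{LT}.

Let $\cC(\omega)$ be the space of continuous functions on
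$G_k\backslash G_\A$ that have central character $\omega$, decrease
rapidly on Siegel sets, and have zero constant term. It contains every
cuspidal representation $\pi$ with central character $\omega$. Here and
below, $\varphi\in\pi$ means that $\varphi$ is smooth and finite under the
standard maximal compact subgroup. For $\Phi\in\cS(V_\A)$,
$\varphi\in\cC(\omega)$ and $\Re s>2$, the twisted zeta function is
\begin{equation}\label{eq:Z}
 Z(s,\Phi,\varphi)=\int_{G_\A/G_k}|\det g|^s\varphi(g^{-1})
        \sum_{x\in V'_k}\Phi(gx)\,dg .
\end{equation}

Lee and Takloo-Bighash \cite[Theorem~1.2]{LT} proved that for
$\varphi\in\pi$ this function is meromorphic on $\C$ and holomorphic for
$\Re s>1/4$. Let $\Theta\in[1/2,1]$ be the supremum of the real parts of
the zeros of $L(w,\omega^{-2})$. Their argument gives holomorphy for
$\Re s>\max\{13/64,\Theta/4\}$, and for $\Re s>1/6$ under both the
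Ramanujan conjecture and the generalized Riemann hypothesis. They leave
the location of the poles open \cite[Remark~1.4]{LT}. We settle this
question.

Throughout, $\Sigma$ is a finite set of places containing the infinite
places, the places ramified over $\Q$, and the places where $\omega$
ramifies. Let $\cS_\Sigma$ be the space of Schwartz--Bruhat functions
$\Phi_\Sigma\otimes\bigotimes_{v\notin\Sigma}\one_{V(\OO_v)}$. Every
$\Phi$ lies in some $\cS_\Sigma$. We write $L^\Sigma$ for an Euler product
over the places outside $\Sigma$, and $\Lambda$ for the product over all
places.

\begin{theorem}\label{thm:main}
\begin{enumerate}[(a)]
\item For $\Phi\in\cS_\Sigma$ and $\varphi\in\cC(\omega)$ there are entire
functions $Z^*$ and $P$ such that
\begin{equation}\label{eq:main}
 Z(s,\Phi,\varphi)=Z^*(s,\Phi,\varphi)
       -\frac{P(s,\Phi,\varphi)}{L^\Sigma(4s,\omega^{-2})}.
\end{equation}
\end{enumerate}
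Suppose now that $\Sigma$ contains a finite place, as it must when
$k\ne\Q$.
\begin{enumerate}[(a)]\setcounter{enumi}{1}
\item Let $s_0\in\C$ be a zero of $L^\Sigma(4s,\omega^{-2})$ of
multiplicity $m$. There are infinitely many cuspidal representations
$\pi$, with central character $\omega$ and unramified outside $\Sigma$,
such that $Z(s,\Phi,\varphi)$ has a pole of order exactly $m$ at $s_0$
for some $\Phi\in\cS_\Sigma$ and $\varphi\in\pi$.
\item There are $\Phi\in\cS_\Sigma$ and a smooth $\varphi\in\cC(\omega)$
for which the poles of $Z(s,\Phi,\varphi)$ in $\C$ are exactly the zeros
of $L^\Sigma(4s,\omega^{-2})$, with the same multiplicities.
\end{enumerate}
\end{theorem}

The functions $L^\Sigma(w,\omega^{-2})$ and $L(w,\omega^{-2})$ have the
same zeros in $\Re w>0$. Parts (a) and (b) therefore give the optimal
half-plane.

\begin{corollary}\label{cor:RH}
Let $\sigma\in\R$. The functions $Z(s,\Phi,\varphi)$, for all $\Phi$ and
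all cusp forms $\varphi$ with central character $\omega$, are holomorphic
for $\Re s>\sigma$ if and only if $\sigma\ge\Theta/4$. In particular, they
are all holomorphic for $\Re s>1/8$ if and only if $L(w,\omega^{-2})$
satisfies the Riemann hypothesis, and $1/8$ can never be lowered.
\end{corollary}

Next we fix the representation. Put
\[
 D_\pi(s)=\frac{\Lambda(3s-\frac12,\pi\otimes\omega^{-2})\,
                \Lambda(s+\frac12,\pi\otimes\omega^{-1})}
               {L^\Sigma(4s,\omega^{-2})}.
\]

\begin{theorem}\label{thm:pi}
Let $\pi$ be cuspidal, with central character $\omega$ and unramified
outside $\Sigma$. Consider the pairs $(\Phi,\varphi)$ with
$\Phi\in\cS_\Sigma$ and with $\varphi\in\pi$ spherical outside $\Sigma$.
\begin{enumerate}[(a)]
\item For every pair, $Z=Z^*-D_\pi H$ with $H=H(s,\Phi,\varphi)$ entire.
\item For some pair and some constants $c_1,c_2$,
\[
 H(s)=e^{c_1s+c_2}\prod_{v\in\Sigma}
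         L(3s-\tfrac12,\pi_v\otimes\omega_v^{-2})^{-1}.
\]
\item If $\Re s_0>0$, then $H(s_0)\ne0$ for some pair.
\end{enumerate}
Hence the largest order of a pole of $Z(s,\Phi,\varphi)$ at $s_0$ equals
the order of the pole of $D_\pi$ whenever $\Re s_0>0$, and also whenever
the local $L$-factors in \textup{(b)} are finite at $s_0$.
\end{theorem}

The numerator of $D_\pi$ cannot cancel all the zeros of the denominator.
Let $\cN(T)\asymp T\log T$ be the number of zeros of
$\Lambda(4s,\omega^{-2})$ with $|\Im s|\le T$. Zeros and poles are always
counted with multiplicity.

\begin{theorem}\label{thm:count}
For any $\pi$, take the pair of Theorem~\ref{thm:pi}\textup{(b)} and
consider the poles of $Z(s,\Phi,\varphi)$ with $|\Im s|\le T$, as
$T\to\infty$.
\begin{enumerate}[(a)]
\item At least $(\frac14-o(1))\cN(T)$ of them have $0<\Re s\le1/8$.
\item At least $(\frac14-o(1))\cN(T)$ of them have $\Re s\ge1/8$ in each
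of the following cases: $n\le4$; $k/\Q$ is abelian and $\omega^2=1$;
$\Theta\le2/3$.
\item If $k=\Q$, then $(1+o(1))\cN(T)$ of them have $\Re s>0$.
\end{enumerate}
\end{theorem}

Thus, under the Riemann hypothesis for $L(w,\omega^{-2})$ alone,
$\Re s>1/8$ is the exact half-plane of holomorphy for every single $\pi$.

\begin{remark}
The singular integral $J$ of \cite{LT} differs from $-Z$ by an entire
function, so these results describe its poles as well. Theorem~\ref{thm:main}
includes the trivial zeros. For instance, if $\omega^2=1$, it produces
poles of order $|\Sigma|-1$ at $s=0$.
\end{remark}

\begin{remark}
Two points remain open for an individual $\pi$. First, we do not prove
that a given nontrivial zero of the denominator of $D_\pi$ survives. It
can be cancelled only by a zero of a $\GL_2$ $L$-function off the critical
line. Second, if $\Re s_0\le0$ and a local factor in
Theorem~\ref{thm:pi}(b) has a pole at $s_0$, that theorem gives only an
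upper and a lower bound for the order. Neither point affects
Theorem~\ref{thm:main} or Corollary~\ref{cor:RH}.
\end{remark}

\subsection{Overview}
The untwisted zeta functions are due to Shintani \cite{Shintani} and, in
adelic form, to Wright \cite{Wright}. Hough \cite{Hough} introduced the
cuspidal twist over $\Q$ and continued it to $\Re s>1/4$ in the present
normalization. In \cite{HoughShape} he obtained entire functions from test
functions supported away from $S$; for these, $P=0$. The closest earlier
work is \cite{LT}. It treats all fields and all test functions, and
expresses the singular contribution as the partial Euler product of
$D_\pi$ times a local integral, shown there to be holomorphic for
$\Re s>13/64$. Zeros of the Hecke $L$-function appear in \cite{LT} as
candidates for poles, but no pole is shown to exist. Eisenstein twists are
studied in \cite{HoughLee,LT2}.

Recent preprints on the quasi-Riemann hypothesis bound $\Theta$ away from
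$1$. Following \cite{OpenAI}, Liu \cite{Liu} obtains $\Theta<7/8$ for
characters of finite order over any number field. With \cite{LT} this
gives holomorphy for $\Re s\ge7/32$ when $\omega$ has finite order. We
neither use nor improve these bounds. Corollary~\ref{cor:RH} shows that
enlarging the half-plane of holomorphy is the same problem as enlarging the
zero-free half-plane.

The proof of Theorem~\ref{thm:main} uses no Whittaker model of $\pi$ and
no bound towards the Ramanujan conjecture. A singular cubic is a linear
form times the square of a linear form. This turns $P$ into the pairing of
$\varphi$ with a product of two Eisenstein series. We choose the data so
that the product is itself cuspidal, and show by a periodicity argument
that it can be made nonzero at any given point with $\Re s<1/4$.

Several ingredients are classical. The continuation of the Eisenstein
series is Tate's argument \cite{Tate}, and their description by Schwartz
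functions is Godement's; see \cite{JZ}. Products of two Eisenstein series
were used as kernels for products of $L$-values by Rankin \cite{Rankin}
and by Diamantis--O'Sullivan \cite{DO}. Choie--Kohnen--Zhang \cite{CKZ}
deduced nonvanishing results from the Fourier expansion of such a kernel.
Forcing cuspidality at one finite place is a familiar device from the
theory of Poincar\'e series, and the characters we use for it come from
the ramified simple strata of \cite{BH}. Theorem~\ref{thm:pi} starts from
the unfolding in \cite{LT}.

Sections~\ref{sec:theta} and~\ref{sec:cuspidal} prove
Theorem~\ref{thm:main}. Section~\ref{sec:local} treats the local
integrals, and Section~\ref{sec:euler} deduces Theorem~\ref{thm:pi}. The
poles are counted in Section~\ref{sec:count}.

\section*{Notation}
We put $n(c)=\mat10c1$ and $g^\iota=(\det g)^{-1}g$. The groups of lower
triangular and lower unipotent matrices are $B$ and $N$, and $U_v$ is the
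standard maximal compact subgroup of $G_{k_v}$. We write
$k_\Sigma=\prod_{v\in\Sigma}k_v$, and $\OO_\Sigma$ for the ring of
$\Sigma$-integers. At a finite place, $\varpi$ is a uniformizer and
``smooth'' means locally constant. The real part of a quasi-character is
defined by $|\mu|=|\cdot|^{\Re\mu}$.

The character $\psi$ of $\A/k$ is the standard character of $\A_\Q/\Q$
composed with the trace, and additive measures are self-dual.
Multiplicative measures satisfy $\vol(\OO_v^\times)=1$. At infinity they
are scaled so that $\{1\le|t|\le e\}/k^\times$ has volume $1$. Let
$G^1_\A$ be the kernel of $|\det|$. We give $[G]=G_\A^1/G_k$ the measure
for which
\begin{equation}\label{eq:measure}
 \int_{G_\A/G_k}F(g)\,dg=\int_{[G]}\int_{\A^\times/k^\times}
          F(zg)\,d^\times z\,dg,
\end{equation}
and we put $\langle\varphi,F\rangle=\int_{[G]}\varphi(g^{-1})F(g)\,dg$. We
fix a Siegel set $\mathfrak S\subset G_\A^1$ mapping onto $[G]$. The
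seminorms $\sup_{\mathfrak S}\|g\|^A|\varphi(g^{-1})|$, where $\|g\|$ is an
adelic height, define the topology of $\cC(\omega)$.

\section{Theta distributions and the singular strata}\label{sec:theta}

\subsection{Tate's distributions}
A \emph{level} for $\cS(\A^m)$ is a pair $L\subset L'$ of compact open
subgroups of $\A_f^m$. The functions that are $L$-invariant and supported
in $L'$ in the finite variable form a Fr\'echet space. We call a family of
linear forms on $\cS(\A^m)$ \emph{holomorphic} if its values are
holomorphic in the parameter and if, on each level, it is bounded by a
continuous seminorm locally uniformly in the parameter.

On each level, and for each $A\ge m$, there is a continuous seminorm $\nu$
with
\begin{equation}\label{eq:lattice}
 \sum_{0\ne p\in k^m}|f(ap)|\le\nu(f)|a|^{-A}\qquad(a\in\A^\times).
\end{equation}
This is the usual lattice point estimate; see
\cite[Lemma~2.1 and Remark~2.2]{LT}. For a normalized Hecke character
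$\eta$ and $\Re w>m$, put
\[
 \cT_{\eta,w}(f)=\int_{\A^\times/k^\times}\sum_{0\ne p\in k^m}
        f(ap)\,\eta(a)|a|^w\,d^\times a .
\]
By \eqref{eq:lattice}, the part $\cT^+_{\eta,w}$ where $|a|\ge1$ is an
entire family. Poisson summation gives
\begin{equation}\label{eq:Tate}
 \cT_{\eta,w}(f)=\cT^+_{\eta,w}(f)+\cT^+_{\eta^{-1},m-w}(\widehat f\,)
   +\delta_\eta\Bigl(\frac{\widehat f(0)}{w-m}-\frac{f(0)}w\Bigr),
\end{equation}
where $\delta_\eta=1$ if $\eta=1$, and $\delta_\eta=0$ otherwise.

We also need $\cT_{\eta_1,w_1}\otimes\cT_{\eta_2,w_2}$ on
$\cS(\A^2\times\A^2)$. A Schwartz function of two variables is bounded by
a product of rapidly decreasing weights. Hence \eqref{eq:lattice} holds
for the double sum, with $|a|^{-A}|b|^{-A'}$ on the right, and the double
integral converges absolutely for $\Re w_1,\Re w_2>2$. Apply
\eqref{eq:Tate} in each variable. Every remaining integral is over
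$|a|\ge1$, $|b|\ge1$, or both, and involves a partial Fourier transform of
the test function. Therefore
\begin{equation}\label{eq:tensor}
 w_1(w_1-2)w_2(w_2-2)\,\cT_{\eta_1,w_1}\otimes\cT_{\eta_2,w_2}
\end{equation}
is a holomorphic family on $\C^2$.

\begin{lemma}\label{lem:growth}
Let $\rho$ be an algebraic representation of $G$ on $k^m$, and let
$\mathcal D_w$ be a holomorphic family invariant under $\rho(G_k)$. Then
$F_w(g)=\mathcal D_w(f\circ\rho(g))$ is a smooth function of uniform
moderate growth on $[G]$. For $\varphi\in\cC(\omega)$, the pairing
$\langle\varphi,F_w\rangle$ is holomorphic in $w$. On each level it is
jointly continuous in $(f,\varphi)$, locally uniformly in $w$.
\end{lemma}

\begin{proof}
The finite components of the elements of $\mathfrak S$ lie in a compact
set. So the functions $f\circ\rho(g)$, $g\in\mathfrak S$, have a common
level. For each continuous seminorm $\nu$ there are $A$ and $\nu'$,
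independent of $f$, with $\nu(f\circ\rho(g))\le\|g\|^A\nu'(f)$. Left
differentiation in $g$ replaces $f$ by another Schwartz function of the
same level and does not change $A$. The lemma follows, since $\varphi$
decreases rapidly.
\end{proof}

The same bounds apply to the sums of absolute values in
\eqref{eq:lattice}. They justify the rearrangements made below in the
ranges of absolute convergence.

\begin{lemma}\label{lem:orthogonal}
Let $\varphi\in\cC(\omega)$ and $f\in\cS(\A^2)$. Then
$\langle\varphi,F\rangle=0$ if $F(g)$ is $\cT_{\eta,w}(f\circ g)$,
$\cT_{\eta,w}(f\circ g^\iota)$, or a constant.
\end{lemma}

\begin{proof}
The set $k^2\setminus\{0\}$ is the disjoint union of the sets
$\gamma k^\times e_2$ for $\gamma\in G_k/B_k$, and $n(c)=n(c)^\iota$ fixes
$e_2$. For $\Re w>2$, each of the first two functions is thus a sum over
$G_k/B_k$ of translates of a right $B_kN_\A$-invariant function. Unfolding
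produces the constant term of $\varphi$, which is zero. The vanishing
persists for all $w$ by continuation. Taking $\eta=1$ and the residue at
$w=2$ gives $\widehat f(0)\langle\varphi,1\rangle=0$.
\end{proof}

Let $M(s,\Phi,\varphi)$ be the integral \eqref{eq:Z} with
$S_k\setminus\{0\}$ in place of $V'_k$, and put $Z^*=Z+M$. A scalar matrix
$z$ acts on $V$ as multiplication by $z$, so \eqref{eq:measure} gives
\[
 Z^*(s,\Phi,\varphi)=\bigl\langle\varphi,\
       g\mapsto\cT_{\omega^{-1},2s}(\Phi\circ g)\bigr\rangle ,
\]
with $m=4$. The group $G_\A^1$ preserves Haar measure on $V_\A$, so the
polar terms in \eqref{eq:Tate} do not depend on $g$. By
Lemmas~\ref{lem:growth} and~\ref{lem:orthogonal}, $Z^*$ is entire.

\subsection{Factoring a singular form}
The nonzero singular forms make up two orbits: the orbit $S_1$ of
$(0,0,0,1)$, with a triple root, and the orbit $S_2$ of $x_0=(0,0,1,0)$,
with a double root. For column vectors $p,q$, let $\fm(p,q)\in V$ be the
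form
\[
 (p_1u_1+p_2u_2)(q_1u_1+q_2u_2)^2 .
\]
Then $g\,\fm(p,q)=\fm(g^\iota p,gq)$. The repeated factor of a nonzero
singular form is rational and unique up to a scalar. Hence $\fm$ maps
$(k^2\setminus\{0\})^2$ onto $S_k\setminus\{0\}$, and its fibers are the
orbits of the free action $(p,q)\mapsto(t^{-2}p,tq)$ of $k^\times$. We
identify $(p,q)$ with the matrix whose columns are $p$ and $q$.

We call a Schwartz--Bruhat function
$\Psi=\Psi_\Sigma\otimes\bigotimes_{v\notin\Sigma}\one_{\Mat_2(\OO_v)}$ a
\emph{lift} of $\Phi\in\cS_\Sigma$ if
\begin{equation}\label{eq:lift}
 \int_{k_\Sigma^\times}\Psi_\Sigma(t^{-2}p,tq)\,d^\times t
        =\Phi_\Sigma(\fm(p,q))
\end{equation}
whenever $p_v$ and $q_v$ are nonzero for all $v\in\Sigma$.

\begin{lemma}\label{lem:lift}
\begin{enumerate}[(i)]
\item Every $\Phi\in\cS_\Sigma$ has a lift.
\item For $f\in C_c^\infty(\SL_2(k_v))$ there is
$\Phi_v\in C_c^\infty(V_{k_v})$ that vanishes on $S_1$ and satisfies
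$\Phi_v(hx_0)=f(h)$ for all $h\in\SL_2(k_v)$.
\item If $\Psi_\Sigma=\bigotimes_v\Psi_v$ with
$\Psi_v\in C_c^\infty(\GL_2(k_v))$, then $\Psi$ is a lift of a function
$\bigotimes_v\Phi_v\in\cS_\Sigma$, where $\Phi_v$ depends only on $\Psi_v$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $v\in\Sigma$ choose $\kappa_v\in C_c^\infty(k_v^2\setminus\{0\})$,
depending only on the norm, with $\int\kappa_v(tq)\,d^\times t=1$ for
$q\ne0$. Put
$\Psi_\Sigma(p,q)=\Phi_\Sigma(\fm(p,q))\prod_v\kappa_v(q_v)$. On the
support of $\kappa_v$ we have $\|\fm(p_v,q_v)\|\asymp\|p_v\|$. So
$\Psi_\Sigma$ is a Schwartz--Bruhat function, and it satisfies
\eqref{eq:lift}.

(ii) The stabilizer of $x_0$ in $G$ is $\{\diag(t,1)\}$. Hence
$h\mapsto hx_0$ identifies $\SL_2(k_v)$ with $S_2(k_v)$. This is a closed
submanifold of the open complement of $S_1\cup\{0\}$, so $f$ extends to a
smooth function with compact support in that complement.

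(iii) Apply (ii) to $f(h)=\int\Psi_v(h\diag(t^{-2},t))\,d^\times t$. Every
invertible matrix has the form $h\diag(t^{-2},t)$ with $\det h=1$, and its
image under $\fm$ is $hx_0$. This proves the local form of \eqref{eq:lift}
when $p_v,q_v$ are independent. When they are proportional, both sides
vanish.
\end{proof}

For $g\in G_\A^1$ put $\Psi_g(p,q)=\Psi(g^\iota p,gq)$ and
\[
 \cE(g;w_1,w_2)=(\cT_{\omega^{-1},w_1}\otimes\cT_{\omega^{-2},w_2})(\Psi_g),
 \qquad \cE_s(g)=\cE(g;2s,4s).
\]
If $\Psi$ is a function of $p$ times a function of $q$, this is a product
of two Eisenstein series. Writing $\chi=\omega^{-1}|\cdot|^{2s}$, we have
for $\Re s>1$
\begin{equation}\label{eq:E}
 \cE_s(g)=\iint_{(\A^\times/k^\times)^2}\sum_{p,q\ne0}
     \Psi(ag^\iota p,bgq)\,\chi(ab^2)\,d^\times a\,d^\times b .
\end{equation}

\begin{proposition}\label{prop:P}
If $\Psi$ is a lift of $\Phi$, then $P(s)=\langle\varphi,\cE_s\rangle$ is
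entire, and
\begin{equation}\label{eq:PM}
 P(s)=L^\Sigma(4s,\omega^{-2})\,M(s,\Phi,\varphi)\qquad(\Re s>2).
\end{equation}
\end{proposition}

\begin{proof}
Step 1. By \eqref{eq:tensor} and Lemma~\ref{lem:growth}, the function
$\langle\varphi,\cE(\cdot\,;w_1,w_2)\rangle$ is meromorphic on $\C^2$, with
at most simple poles along the four lines $w_i\in\{0,2\}$. By
\eqref{eq:Tate}, the residue of $\cE$ along $w_1=0$ or $w_1=2$ is a
multiple of $\cT_{\omega^{-2},w_2}(f\circ g)$, where $f(q)$ is $\Psi(0,q)$
or $\int\Psi(p,q)\,dp$. The residues in $w_2$ have the same shape, with
$g^\iota$ for $g$. All four pair to zero with $\varphi$, by
Lemma~\ref{lem:orthogonal}. So the pairing is entire on $\C^2$, and $P$ is
entire.

Step 2. Let $v\notin\Sigma$, and let $p,q\in k_v^2\setminus\{0\}$ have
valuations $i,j$, the valuation of a vector being the least valuation of a
coordinate. By Gauss's lemma, $\fm(p,q)$ has valuation $i+2j$. Hence
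\[
 \int_{k_v^\times}\one_{\Mat_2(\OO_v)}(t^{-2}p,tq)\,d^\times t
    =\sum_{l\ge0}\one_{V(\OO_v)}\bigl(\varpi^{-2l}\fm(p,q)\bigr),
\]
since both sides count the integers $l$ with $0\le2l\le i+2j$. For a
nonzero ideal $\fa$ of $\OO_\Sigma$, let $t_\fa$ be an idele that
generates $\fa$ and is $1$ on $\Sigma$. Unfolding along the fibers of $\fm$
and using \eqref{eq:lift}, we get for $g\in G_\A$
\begin{equation}\label{eq:theta-identity}
 \int_{\A^\times/k^\times}\sum_{p,q\ne0}\Psi(t^{-2}g^\iota p,tgq)\,d^\times t
   =\sum_\fa\ \sum_{x\in S_k\setminus\{0\}}\Phi(t_\fa^{-2}gx).
\end{equation}

Step 3. Integrate \eqref{eq:theta-identity} against
$|\det g|^s\varphi(g^{-1})$ over $G_\A/G_k$. On the right, the substitution
$g\mapsto t_\fa^2g$ gives
\[
 \sum_\fa\omega(t_\fa)^{-2}|t_\fa|^{4s}M(s)=L^\Sigma(4s,\omega^{-2})M(s).
\]
On the left use \eqref{eq:measure} and $(zg)^\iota=z^{-1}g^\iota$. The
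substitution $a=t^{-2}z^{-1}$, $b=tz$ is a measure-preserving automorphism
of $(\A^\times/k^\times)^2$, and $z=ab^2$. By \eqref{eq:E} the result is
$\langle\varphi,\cE_s\rangle$.
\end{proof}

Since $Z=Z^*-M$, this proves Theorem~\ref{thm:main}(a). By \eqref{eq:PM},
$P$ does not depend on the lift. The lift in Lemma~\ref{lem:lift}(i)
depends linearly and continuously on $\Phi$. So Lemma~\ref{lem:growth} and
Cauchy's formula show that, on each level, every Taylor coefficient of
$P(s,\Phi,\varphi)$ at every point is a continuous bilinear form in
$(\Phi,\varphi)$.

\section{Cuspidal products of Eisenstein series}\label{sec:cuspidal}

In this section $\Sigma$ contains a finite place.

\subsection{The test functions}
Fix $r\ge2$ so large that $\omega_v$ is trivial on $1+\varpi^r\OO_v$ for
each finite $v\in\Sigma$. At such a place, let $\psi^0$ be a character of
$k_v$ that is trivial on $\OO_v$ but not on $\varpi^{-1}\OO_v$. Then
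\[
 \theta_r(X)=\psi^0\bigl(\varpi^{-2r}(X_{12}+\varpi X_{21})\bigr)
\]
is a character of $K_r=1+\varpi^r\Mat_2(\OO_v)$, trivial on its diagonal
elements. Put $X_0=\mat1101$. Define $\Psi_v(X)=\theta_r(X_0^{-1}X)$ for
$X\in X_0K_r$, and $\Psi_v(X)=0$ otherwise. The top row of a matrix in
$X_0K_r$ is congruent to $(1,1)$ modulo $\varpi^r$. It follows that
\begin{equation}\label{eq:shape}
 \Psi_v\mat ab{ax}{by}=h_v(a,b)\,\phi_v(x,y),
\end{equation}
where $h_v$ is the indicator function of $(1+\varpi^r\OO_v)^2$, and
$\phi_v(x,y)=\Psi_v\mat11xy$ is a nonzero element of $C_c^\infty(k_v^2)$.

\begin{lemma}\label{lem:cusp}
For $g_1,g_2\in\GL_2(k_v)$ we have $\int_{k_v}\Psi_v(g_1n(c)g_2)\,dc=0$.
\end{lemma}

\begin{proof}
If the integrand is not identically zero, we may translate $c$ and assume
that $g_1g_2\in X_0K_r$. Write $g_1n(c)g_2=g_1g_2(1+cY)$, with $Y$ nilpotent.
After rescaling $c$ we have $Y=\mat{xy}{-x^2}{y^2}{-xy}$ for a primitive
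vector $(x,y)\in\OO_v^2$. The integral is then a multiple of
\[
 \int_{\varpi^r\OO_v}\psi^0\bigl(\varpi^{-2r}c(\varpi y^2-x^2)\bigr)\,dc .
\]
This is zero, because $\varpi y^2-x^2$ has valuation at most $1<r$.
\end{proof}

At an infinite place we choose $h_v\in C_c^\infty((k_v^\times)^2)$ and a
function $\phi_v\in C_c^\infty(k_v^2)$ supported off the diagonal $x=y$. We
define $\Psi_v$ by \eqref{eq:shape}, and by zero on matrices with a zero in
the top row. Then $\Psi_v\in C_c^\infty(\GL_2(k_v))$ for all $v\in\Sigma$.
By Lemma~\ref{lem:lift}(iii), $\Psi$ is a lift of some $\Phi\in\cS_\Sigma$,
whose finite part $\Phi_f$ does not depend on the archimedean choices.

\subsection{Nonvanishing}
The function $\Psi$ vanishes where $p=0$ or $q=0$. The terms $f(0)/w$ in
\eqref{eq:Tate} can thus be omitted, and $\cE_s$ is holomorphic for
$s\ne1,\frac12$.

\begin{proposition}\label{prop:nonzero}
Let $\Re s_0<1/4$. The function $\cE_{s_0}$ has zero constant term, and the
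archimedean data can be chosen so that $\cE_{s_0}(1)\ne0$.
\end{proposition}

\begin{proof}
Step 1. Let $\Re s>1$. Only invertible matrices $(p,q)$ contribute to
\eqref{eq:E}, so the sum there is
\[
 \sum_{\gamma\in G_k}\Psi\bigl(g\gamma\diag(a/\det g,b)\bigr).
\]
Replace $g$ by $gn(c)$ and integrate over $c\in\A/k$. This gives a sum over
$N_k\backslash G_k$ of integrals over $c\in\A$, each of which is zero by
Lemma~\ref{lem:cusp}. By continuation, the constant term of $\cE_s$
vanishes for all $s\ne1,\frac12$.

Step 2. Put $\phi=\bigotimes_{v\in\Sigma}\phi_v$ and
\[
 C(s)=\prod_{v\in\Sigma}\iint h_v(a,b)\chi_v(ab^2)\,d^\times a\,d^\times b .
\]
This function is entire. Its factors at the finite places are positive
constants, and we choose the remaining $h_v$ so that $C(s_0)\ne0$. For
$g=1$, only multiples of $p=(1,x)^t$ and $q=(1,y)^t$ with $x,y\in k$
contribute to \eqref{eq:E}. Unfolding gives, for $\Re s>1$,
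\[
 \cE_s(1)=C(s)\sum_{\fa,\fb}\chi(t_\fa t_\fb^2)
      \sum_{x\in\fa^{-1},\ y\in\fb^{-1}}\phi(x,y),
\]
where $\fa,\fb$ run over the nonzero ideals of $\OO_\Sigma$. Since $\psi$ is
unramified outside $\Sigma$, the lattice $\fa^{-1}\subset k_\Sigma$ has
dual $\fa$ and covolume $(\mathrm N\fa)^{-1}$. Poisson summation therefore
yields
\begin{equation}\label{eq:Fourier}
 \cE_s(1)=C(s)\sum_{m_1,m_2\in\OO_\Sigma}
       \sigma_1(m_1)\sigma_2(m_2)\,\widehat\phi(m_1,m_2),
\end{equation}
where $\sigma_j(m)=\sum_{\fa\ni m}\chi(t_\fa)^j\,\mathrm N\fa$. In
particular $\sigma_j(0)=L^\Sigma(2js-1,\omega^{-j})$.

Write $\phi=\phi_\infty\otimes\phi_f$. As $\widehat\phi_f$ has compact
support, $m_1$ and $m_2$ are confined to a fixed fractional ideal
$\mathfrak c$ of $k$. On $\mathfrak c\setminus\{0\}$ the $\sigma_j$ are
entire in $s$ and grow polynomially in $m$, locally uniformly in $s$. So
\eqref{eq:Fourier} holds for all $s\ne1,\frac12$.

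Step 3. Take $s=s_0$. For $m\ne0$ we have
\[
 \sigma_j(m)=\prod_{\mathfrak p^e\parallel m}
      (1+z_{\mathfrak p}+\dots+z_{\mathfrak p}^e),\qquad
 |z_{\mathfrak p}|=(\mathrm N\mathfrak p)^{1-2j\Re s_0}>1,
\]
so $\sigma_j(m)\ne0$. By strong approximation there are nonzero
$m_1,m_2\in\OO_\Sigma$ with $\widehat\phi_f(m_1,m_2)\ne0$. Hence the Fourier
series
\[
 \mathcal B(x,y)=\sum_{m_1,m_2}\sigma_1(m_1)\sigma_2(m_2)
      \widehat\phi_f(m_1,m_2)\,\psi_\infty(m_1x+m_2y)
\]
is a nonzero distribution on $k_\infty^2$, and
$\cE_{s_0}(1)=C(s_0)\mathcal B(\phi_\infty)$.

This distribution is invariant under $x\mapsto x+l$ for every rational
integer $l$ with $l\mathfrak c\subset\OO_k$. Translating a point of its
support by a large $l$, we find a point $(x,y)$ of the support with
$x_v\ne y_v$ at every infinite place. Take a small product neighborhood of
this point. Products of test functions span a dense subspace of the test
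functions there. Thus $\mathcal B(\phi_\infty)\ne0$ for some
$\phi_\infty=\bigotimes_{v\mid\infty}\phi_v$ with each $\phi_v$ supported
off the diagonal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(b)}]
A Hecke $L$-function has no zero in $\Re w\ge1$, so $\Re s_0<1/4$. Choose
the data as in Proposition~\ref{prop:nonzero}. Put
$\varphi_0(h)=\overline{\cE_{s_0}(h^{-1})}$ for $h\in G_\A^1$, and extend
$\varphi_0$ to be invariant under the scalars $\underline z$. It is smooth
and spherical outside $\Sigma$. By \eqref{eq:E} and continuation, it has
central character $\omega$. It has zero constant term and, by
Lemma~\ref{lem:growth}, uniform moderate growth. Such a function decreases
rapidly together with all its derivatives \cite[\S I.2]{MW}. So
$0\ne\varphi_0\in\cC(\omega)$, and by Proposition~\ref{prop:P}
\begin{equation}\label{eq:Petersson}
 P(s_0,\Phi,\varphi)=\int_{G_k\backslash G_\A^1}
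           \varphi(h)\overline{\varphi_0(h)}\,dh .
\end{equation}
The cuspidal spectrum is discrete, so $\varphi_0$ has a nonzero projection
to some cuspidal $\pi$, necessarily unramified outside $\Sigma$. Then
\eqref{eq:Petersson} is nonzero for some $\varphi\in\pi$, and
\eqref{eq:main} has a pole of order $m$ at $s_0$.

To obtain infinitely many $\pi$ we vary $r$. Fix a finite $v\in\Sigma$. For
$\kappa\in K_r$ we have
$\Psi_v(\kappa^\iota p,\kappa q)=\theta_r(X_0^{-1}\kappa X_0)\Psi_v(p,q)$,
so $\pi_v$ contains the character $\theta_r$ of $K_r$. Under the trace
pairing, $\theta_r$ corresponds to the coset
\[
 \varpi^{-2r}\mat0\varpi10+\varpi^{-r}\Mat_2(\OO_v),
\]
on which the determinant has valuation $1-4r$. If $\pi_v$ also contains
$\theta_{r'}$, the two characters intertwine \cite[\S11.1]{BH}: a conjugate
of one agrees with the other on the intersection of their domains. By
duality the two cosets then contain conjugate matrices, whence $r=r'$. So
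different values of $r$ give different $\pi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(c)}]
Fix $r$. The functions $\varphi_0$ above, for all $s_0$, are invariant under
one compact open subgroup $K$ of $G(\A_f)$. Let
$\mathcal F_1=\cS(V_{k_\infty})\otimes\Phi_f$. Let $\mathcal F_2$ consist
of the smooth $K$-invariant elements of $\cC(\omega)$ all of whose
derivatives decrease rapidly. Both are Fr\'echet spaces. For each zero
$s_0$, the continuous bilinear form $P(s_0,\cdot,\cdot)$ on
$\mathcal F_1\times\mathcal F_2$ is nonzero, as we see by taking
$\varphi=\varphi_0$ in \eqref{eq:Petersson}. Its zero set is therefore
closed and nowhere dense. There are countably many $s_0$, so Baire's theorem
gives a pair with $P(s_0,\Phi,\varphi)\ne0$ for all of them.
\end{proof}

\section{The local integrals}\label{sec:local}

\subsection{Whittaker functions near zero}
Let $K=k_v$; we drop the index $v$. Let $\pi$ be an irreducible unitary
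generic representation of $G_K$ with central character $\omega$. As in
\cite{LT}, we use $U$-finite Whittaker functions satisfying
$W(n(c)g)=\psi(-c)W(g)$. Put $\xi_W(t)=W(\diag(1,t))$.

By a \emph{monomial} we mean a quasi-character $t^i$ if $K=\R$, or
$t^i\bar t^j$ if $K=\C$, with integers $i,j\ge0$. If $K$ is
nonarchimedean, the only monomial is $1$. Tate's factor $L(z,\mu)$ has a
pole at $z=0$ exactly when $\mu^{-1}$ is a monomial, and the pole is simple.

There is a multiset $\mathcal X$ of at most two quasi-characters such that
$L(z,\pi\otimes\eta)=\prod_{\nu\in\mathcal X}L(z,\nu\eta)$ for all $\eta$.
For a principal series it consists of the inducing characters. These are
either unitary or, for a complementary series, of the form
$\mu|\cdot|^{\pm\tau}$ with $\mu$ unitary and $0<\tau<1/2$. For a
supercuspidal, special, or real discrete series representation,
$\mathcal X$ is respectively empty, $\{\nu\}$, or
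$\{\nu,\nu\operatorname{sgn}\}$, with $\Re\nu\ge1/2$. The order of the pole
of $L(z,\pi\otimes\mu^{-1})$ at $z=0$ is thus
\[
 e(\mu)=\#\{\nu\in\mathcal X:\mu/\nu\text{ is a monomial}\}.
\]
Multiplying $\mu$ by a monomial does not decrease $e(\mu)$.

We use the local theory of Jacquet--Langlands
\cite[Theorems~2.18, 5.15 and~6.4]{JL}. The integral
\begin{equation}\label{eq:JL}
 \int_{K^\times}\xi_W(t)\eta(t)|t|^{z-1/2}\,d^\times t
\end{equation}
is $L(z,\pi\otimes\eta)$ times an entire function, and this function is an
exponential for a suitable $W$. At a finite place it is a Laurent
polynomial in $|\varpi|^z$. At an infinite place \eqref{eq:JL} is bounded
in vertical strips away from the poles. It then decreases rapidly there,
because the same bound holds for the derivatives of $W$.

Fix $\kappa\in C_c^\infty(K)$ equal to $1$ near $0$. Only finitely many
characters of $\{|t|=1\}$ occur in $\xi_W$. Mellin inversion and a shift of
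contour give, for any $A>0$ and all $t\in K^\times$,
\begin{equation}\label{eq:germ}
 \xi_W(t)=\kappa(t)\sum_\mu\ \sum_{0\le j<e(\mu)}
    c_{\mu,j}(W)\,\mu(t)|t|^{1/2}(\log|t|)^j+O(|t|^A),
\end{equation}
where the sum is finite. If $e(\mu)\ge1$, the linear form
$\lambda_\mu=c_{\mu,e(\mu)-1}$ is nonzero, since \eqref{eq:JL} attains the
$L$-factor.

\subsection{Poles and test vectors}
For $\Phi\in\cS(V_K)$ and $\Re s$ large, put
\[
 M_K(s,\Phi,W)=\int_{G_K}|\det g|^sW(g^{-1})\Phi(gx_0)\,dg .
\]
In the coordinates $g=u\,n(t/x)\diag(x^2y,x)$ we have $gx_0=u(0,0,x,t)$.
For a suitable Haar measure this gives, as in \cite[Proposition~3.2]{LT},
\begin{multline}\label{eq:double}
 M_K(s,\Phi,W)=\int_U\iint F_u(x,y)\,\xi_{\pi(u^{-1})W}(xy)\\
   \times\omega(x)^{-2}\omega(y)^{-1}|x|^{3s-1}|y|^s
   \,d^\times x\,d^\times y\,du,
\end{multline}
where $F_u(x,y)=\int_K\Phi(u(0,0,x,t))\psi(yt)\,dt$.

\begin{proposition}\label{prop:local}
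Put
\[
 H_K(s,\Phi,W)=\frac{M_K(s,\Phi,W)}
  {L(3s-\frac12,\pi\otimes\omega^{-2})L(s+\frac12,\pi\otimes\omega^{-1})}.
\]
\begin{enumerate}[(a)]
\item The function $H_K(s,\Phi,W)$ is entire.
\item For some $(\Phi,W)$ it is an exponential divided by
$L(3s-\frac12,\pi\otimes\omega^{-2})$.
\item If $\Re s_0>0$, then $H_K(s_0,\Phi,W)\ne0$ for some $(\Phi,W)$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $s_0\in\C$ put $\alpha=\omega^2|\cdot|^{1/2-3s_0}$ and
$\beta=\omega|\cdot|^{-1/2-s_0}$. The two $L$-factors have poles of orders
$e(\alpha)$ and $e(\beta)$ at $s_0$.

Step 1. We prove (a). Since $W$ is $U$-finite, \eqref{eq:double} is a
finite sum of double integrals, each involving one Schwartz function $F$ on
$K^2$ and one Whittaker function. Insert \eqref{eq:germ}. For large $A$,
the remainder contributes a function holomorphic near $s_0$. The term
$(\mu,j)$ contributes a multiple of the $j$th derivative at $z=0$ of
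\begin{equation}\label{eq:doubleTate}
 \iint F(x,y)\kappa(xy)\,\frac\mu\alpha(x)|x|^{3(s-s_0)+z}\,
        \frac\mu\beta(y)|y|^{s-s_0+z}\,d^\times x\,d^\times y .
\end{equation}
The function $F(x,y)\kappa(xy)$ is again a Schwartz function, so this is a
Tate integral in each variable. Near $(s,z)=(s_0,0)$ it is a holomorphic
function divided by
\[
 (3(s-s_0)+z)^{\epsilon_1}(s-s_0+z)^{\epsilon_2}.
\]
Here $\epsilon_1=1$ if $\alpha/\mu$ is a monomial, and $\epsilon_1=0$
otherwise; $\epsilon_2$ is defined likewise with $\beta$. The $j$th
derivative therefore has a pole of order at most
$(\epsilon_1+\epsilon_2)(j+1)$ at $s_0$. If $\epsilon_1=1$, then
$j+1\le e(\mu)\le e(\alpha)$, and similarly for $\epsilon_2$. So the order
is at most $e(\alpha)+e(\beta)$.

Step 2. We prove (b). For any $W$ there is $f\in C_c^\infty(\SL_2(K))$ with
\[
 \int_{\SL_2(K)}f(h)W(gh^{-1})\,dh=W(g)\qquad(g\in G_K).
\]
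This is clear at a finite place. At an infinite place it follows from
Harish-Chandra's argument: as $f$ runs over the functions invariant under
conjugation by $U\cap\SL_2(K)$, the left sides form a finite-dimensional
space, by admissibility, and $W$ lies in its closure. Choose $\Phi$ with
$\Phi(hx_0)=f(h)$, by Lemma~\ref{lem:lift}(ii). Writing $g=h\diag(t,1)$, we
find that $M_K(s,\Phi,W)$ is a positive constant times
\[
 \int_{K^\times}W(\diag(t^{-1},1))|t|^s\,d^\times t
   =\int_{K^\times}\xi_W(t)\omega(t)^{-1}|t|^s\,d^\times t .
\]
For a suitable $W$ this is an exponential times
$L(s+\frac12,\pi\otimes\omega^{-1})$.

Step 3. For (c), let $\Re s_0>0$. Then $\Re\beta<-1/2$, so $e(\beta)=0$. If
also $e(\alpha)=0$, part (b) suffices. Suppose that $e(\alpha)\ge1$.

We claim that if $\nu\in\mathcal X$ and $\alpha/\nu$ is a monomial, then
$\alpha=\nu$. Since $\Re\alpha<1/2$ and $\Re\nu>-1/2$, the only other
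possibility is that $K=\C$, that $\alpha/\nu$ is $t$ or $\bar t$, and that
$\Re\nu<0$. Then $\pi$ is a complementary series. On the unit circle we get
$\omega=\nu^2$, hence $\alpha/\nu=\nu^3$. But $t^{\pm1}$ is not the cube of
a character of the circle. This proves the claim.

It follows that $\Re\alpha>-1/2$, so $\Re s_0<1/3$. It also follows that
$\mu=\alpha$ is the only term in Step~1 with $\epsilon_1=1$. Hence the
coefficient of $(s-s_0)^{-e(\alpha)}$ in $M_K$ is a nonzero constant times
\[
 \int_U\lambda_\alpha(\pi(u^{-1})W)\int_{K^\times}
       F_u(0,y)\,\omega(y)|y|^{1-2s_0}\,d^\times y\,du .
\]
Apply Tate's local functional equation. As $0<\Re(1-2s_0)<1$, the gamma
factor is finite and nonzero, and we obtain a nonzero constant times
\begin{equation}\label{eq:residue}
 \int_U\int_{K^\times}\Phi\bigl(u(0,0,0,t)\bigr)R(u,t)\,d^\times t\,du,
\end{equation}
where $R(u,t)=\lambda_\alpha(\pi(u^{-1})W)\,\omega(t)^{-1}|t|^{2s_0}$.

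Step 4. We check that $R(u,t)$ depends only on the point $u(0,0,0,t)$ of
$S_1$. The pairs giving the same point are $(ub,ta/d^2)$, where
$b=n(c)\diag(a,d)\in U$. For any Whittaker function $W'$,
\[
 \xi_{\pi(b^{-1})W'}(t)=\omega(a)^{-1}\psi(cat/d)\,\xi_{W'}(at/d).
\]
Here $|a|=|d|=1$. The factor $\psi(cat/d)$ equals $1$ near $t=0$, since
$c=0$ at an infinite place. Therefore
\[
 \lambda_\alpha(\pi(b^{-1})W')=\omega(a)^{-1}\alpha(a/d)\lambda_\alpha(W')
    =\omega(a/d^2)\lambda_\alpha(W'),
\]
and $R(ub,ta/d^2)=R(u,t)$. The map $U\times K^\times\to V_K\setminus\{0\}$
is proper, so $R$ descends to a continuous function on $S_1(K)$. Choose $W$
with $\lambda_\alpha(W)=1$. Then $R=1$ at $(0,0,0,1)$. If $\Phi\ge0$ is
positive at that point and has small support, \eqref{eq:residue} is
nonzero. This proves (c).
\end{proof}

\section{The global Euler factorization}\label{sec:euler}

\begin{proof}[Proof of Theorem~\ref{thm:pi}]
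Define $H=M/D_\pi$, so that $Z=Z^*-D_\pi H$. Suppose first that
$\Phi=\bigotimes\Phi_v$ and that $\varphi$ has Whittaker function
$\bigotimes W_v$, with $W_v$ spherical and $W_v(1)=1$ outside $\Sigma$. The
orbit $S_1$ contributes nothing to $M$ \cite[\S2.3]{LT}. The unfolding and
the unramified calculation in \cite[Propositions~3.2 and~5.3]{LT} then give,
for $\Re s$ large and a constant $c>0$,
\[
 M(s,\Phi,\varphi)=c\,
 \frac{L^\Sigma(3s-\frac12,\pi\otimes\omega^{-2})
       L^\Sigma(s+\frac12,\pi\otimes\omega^{-1})}
      {L^\Sigma(4s,\omega^{-2})}
 \prod_{v\in\Sigma}M_{k_v}(s,\Phi_v,W_v).
\]
That is, $H=c\prod_{v\in\Sigma}H_{k_v}$. The data at the places of $\Sigma$
can be chosen independently. Proposition~\ref{prop:local} thus gives (b) and
(c), and it gives (a) for decomposable data.

Every $\varphi$ in the theorem is a finite sum of decomposable vectors. By
\eqref{eq:PM}, assertion (a) says that $P(s,\Phi,\varphi)$ vanishes at each
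zero of the numerator of $D_\pi$ to at least the same order. These are
closed linear conditions on $\Phi$, by the continuity noted at the end of
Section~\ref{sec:theta}. The decomposable functions span a dense subspace,
so (a) holds for all $\Phi\in\cS_\Sigma$.
\end{proof}

\section{Zero density and the proof of Theorem~\ref{thm:count}}\label{sec:count}

Let $L(z)=\sum a_mm^{-z}$ be the $L$-function of a unitary Hecke character
of $k$, or of a unitary cuspidal representation of $\GL_2(\A)$. Its degree
over $\Q$ is $d=n$ or $d=2n$. The zeros of the completed function lie in
$0<\Re z<1$ and are symmetric under $z\mapsto1-\bar z$. The number with
$|\Im z|\le T$ is asymptotic to an absolute constant times $dT\log T$
\cite[Theorem~5.8]{IK}. We need the following standard estimate of
Bohr--Landau type.

\begin{lemma}\label{lem:density}
If $\sigma>\max\{1/2,1-1/d\}$, then $L(z)$ has $o(T\log T)$ zeros with
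$\Re z\ge\sigma$ and $|\Im z|\le T$.
\end{lemma}

\begin{proof}
Choose $\tau$ with $\max\{1/2,1-1/d\}<\tau<\min\{\sigma,1\}$. The divisor
bound and Rankin--Selberg theory give
$\sum_{m\le x}|a_m|^2\ll x^{1+\epsilon}$. Use the approximate functional
equation, with both sums of length $X=T^{d/2+\epsilon}$, and the mean value
theorem for Dirichlet polynomials \cite[Theorems~5.3 and~9.1]{IK}. They give
\[
 \int_T^{2T}|L(\tau\pm it)|^2dt\ll T^\epsilon\Bigl(T+X^{2-2\tau}
     +T^{d(1-2\tau)}\bigl(TX^{2\tau-1}+X^{2\tau}\bigr)\Bigr).
\]
This is $\ll T^{1+O(\epsilon)}$, because $\tau>1/2$ and $d(1-\tau)<1$. By
concavity of the logarithm,
$\int_T^{2T}\log|L(\tau\pm it)|\,dt\le O(\epsilon T\log T)+O_\epsilon(T)$.
Littlewood's lemma \cite[\S9.9]{Titchmarsh} gives the same bound for the sum
of $\Re z-\tau$ over the zeros with $\Re z>\tau$ and $T<|\Im z|\le2T$.
Summing over dyadic intervals and letting $\epsilon\to0$ proves the lemma.
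\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
We work in the rectangle $0<\Re s<1/4$, $|\Im s|\le T$. Write $\cN=\cN(T)$
and
\begin{gather*}
 \Lambda_0(s)=\Lambda(4s,\omega^{-2}),\qquad
 \Lambda_1(s)=\Lambda(3s-\tfrac12,\pi\otimes\omega^{-2}),\\
 \Lambda_2(s)=\Lambda(s+\tfrac12,\pi\otimes\omega^{-1}).
\end{gather*}
The function $H$ of Theorem~\ref{thm:pi}(b) has $O(T)$ zeros in the
rectangle. So it suffices to count the poles of
$\Lambda_1\Lambda_2/\Lambda_0$.

The zeros of $\Lambda_0$ are symmetric about $\Re s=1/8$. At least $\cN/2$
of them therefore lie in each closed half-plane bounded by that line. The
number $\cN$ counts the zeros of a function of degree $n$ up to height $4T$,
whereas $\Lambda_2$ has degree $2n$ and is taken up to height $T$. Hence
$\Lambda_2$ has $(\frac12+o(1))\cN$ zeros with $|\Im s|\le T$. They are
symmetric about $\Re s=0$, so at most $(\frac14+o(1))\cN$ lie in the
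rectangle.

(a) If $\Re s\le1/8$, then $\Re(3s-\frac12)<0$ and $\Lambda_1(s)\ne0$. Thus
at least $(\frac12-\frac14-o(1))\cN$ poles remain in this part of the
rectangle.

(b) In each case there is $b<\frac23(1+\frac1n)$ such that all but $o(\cN)$
zeros of $\Lambda_0$ have $\Re s\le b/4$. For $n\le4$ this follows from
Lemma~\ref{lem:density}, because $1-\frac1n<\frac23(1+\frac1n)$. In the
other two cases take $b=2/3$. For abelian $k$ the lemma is applied to the
Dirichlet $L$-functions whose product is $\zeta_k$. If $\Re s\le b/4$, then
\[
 \Re(3s-\tfrac12)\le\tfrac{3b}4-\tfrac12<\tfrac1{2n}.
\]
By symmetry and Lemma~\ref{lem:density} with $d=2n$, the function
$\Lambda_1$ has only $o(\cN)$ zeros in this range. So at least
$(\frac12-\frac14-o(1))\cN$ poles remain in $\Re s\ge1/8$.

(c) Let $n=1$. Lemma~\ref{lem:density} now applies to all three functions
for every $\sigma>1/2$. All but $o(\cN)$ zeros of $\Lambda_0$ therefore lie
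in $1/16\le\Re s<1/4$, and $\Lambda_1\Lambda_2$ has $o(\cN)$ zeros there.
This gives at least $(1-o(1))\cN$ poles. There are at most $\cN$, by
Theorem~\ref{thm:main}(a).
\end{proof}

\end{document}
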